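# A short proof of the Hilario–Salomão–Martins theorem on maximal singular curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilario, Salomão and Martins project an elliptic or hyperelliptic curve over $\mathbb F_q$ to $\mathbb P^3$, determine the singularities of the image, and decide when it attains the Aubry–Perret bound. We prove their main theorem in about a page by computing the affine coordinate ring of the image. In separate sections we give short proofs of their companion theorems, determine exactly a singularity degree that they only bounded, and answer one of their questions.

## 1. Introduction

Let $k=\mathbb F_q$ with $q$ odd, and let $k'=\mathbb F_{q^2}$. Let $X$ be a complete, geometrically irreducible curve over $k$ of geometric genus $g$. Points are closed points, and dimensions are taken over $k$.

The *branches* of a point $Q\in X$ are the points above it on the normalization. Write $\widetilde{\mathcal O}_Q$ for the integral closure of $\mathcal O_Q$, and put $\delta_Q=\dim\widetilde{\mathcal O}_Q/\mathcal O_Q$. Then $Q$ is singular if and only if $\delta_Q>0$, and the arithmetic genus is $\pi=g+\sum_Q\delta_Q$. Aubry and Perret [AP] proved that
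$$\#X(k)\le q+1+g\lfloor2\sqrt q\rfloor+\pi-g .$$
For smooth curves this is Serre's bound [St, Theorem 5.3.1]. A curve attaining the bound is called *maximal*.

A *non-split singularity* is a rational point with $\delta_Q=1$ and a single branch, of degree two. If instead $Q$ has a single branch and that branch is rational, with valuation $v$, the *value semigroup* of $Q$ is $S(Q)=v(\mathcal O_Q\setminus\{0\})$.

### The construction

Let $\widetilde C$ be the smooth complete curve $y^2=f(x)$, where $f\in k[x]$ is squarefree of degree $2g+1\ge3$. It has one point $P_\infty$ at infinity. This point is rational, and $x,y$ have poles of orders $2,\,2g+1$ there.

Choose $\alpha\in k'\setminus k$ and $\beta\in k'$ with $\beta^2=f(\alpha)\neq0$. Let $P$ and $P^-$ be the points of degree two given by $(\alpha,\beta)$ and $(\alpha,-\beta)$. Let $\varphi=x^2-\sigma x+\eta$ be the minimal polynomial of $\alpha$. Since $k'=k\oplus k\alpha$, there is a unique $\lambda=\ell_1x+\ell_0\in k[x]$ with $\lambda(\alpha)=\beta$. Put
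$$u=\varphi(x),\qquad w=xu,\qquad t=y-\lambda(x),\qquad \Phi=(u:w:t:1).$$
The coordinates of $\Phi$ are linear combinations of $1,x,x^2,x^3,y$. Thus $\Phi$ is a linear projection of the embedding $(1:x:\dots:x^{g+1}:y)$ if $g\ge2$, and of $(1:x:x^2:x^3:y:xy)$ if $g=1$. It is the map denoted $\rho\circ\iota$ in [HSM], whose main theorem is the following.

**Theorem 1** ([HSM, Theorem 3.3]).

**(a)** $\Phi$ extends to a $k$-morphism $\widetilde C\to\mathbb P^3$. The point $Q_\infty=\Phi(P_\infty)$ is $(0:1:0:0)$ if $g\le2$, and $(0:0:1:0)$ if $g\ge3$.

**(b)** The image $C$ is a complete, geometrically irreducible curve over $k$, and $\Phi$ is its normalization. Write $\pi$ for its arithmetic genus and $\delta_\infty=\delta_{Q_\infty}$.

**(c)** If $\beta\notin k$, the only singular point of $C\setminus\{Q_\infty\}$ is $(0:0:0:1)$. It is non-split, with branch $P$. Moreover $\pi=g+1+\delta_\infty$ and $\#C(k)=\#\widetilde C(k)+1$.

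**(d)** If $\beta\in k$, the singular points of $C\setminus\{Q_\infty\}$ are $(0:0:0:1)$ and $(0:0:-2\beta:1)$. They are non-split, with branches $P$ and $P^-$ respectively. Moreover $\pi=g+2+\delta_\infty$ and $\#C(k)=\#\widetilde C(k)+2$.

**(e)** The only branch of $Q_\infty$ is $P_\infty$. If $g=2,3$, then $Q_\infty$ is nonsingular. If $g=1$, it is an ordinary cusp: $S(Q_\infty)=\langle2,3\rangle$ and $\delta_\infty=1$. If $g\ge4$, it is singular, $S(Q_\infty)$ contains $\Gamma=\langle2g-5,2g-3,2g+1\rangle$, and
$$2g-6\le\delta_\infty\le\#(\mathbb N\setminus\Gamma).$$

**(f)** If $\widetilde C$ is maximal, then
$$\#C(k)=q+1+g\lfloor2\sqrt q\rfloor+(\pi-g)-\delta_\infty,$$
so $C$ is maximal for $g=2,3$. For $g=1$ and $g\ge4$, the curve $C$ is never maximal.

### Previous work and what is new

Curves with prescribed local rings go back to Rosenlicht [R] and Serre [Se, Chapter IV]. Aubry and Iezzi [AI] obtained maximal singular curves abstractly, by replacing the local ring at a point of degree two with $k+\mathfrak m$. Their construction does not identify the image of a given projective map, which is the content of Theorem 1.

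The only previous proof of Theorem 1 that I know is the eight-step proof in [HSM]. It derives two polynomial relations among $u,w,t$ and uses them to invert $\Phi$ on an open set. It then checks by cases that $d\Phi\ne0$, lists the geometric fibres, applies an embedding criterion, and compares tangent directions at the double points.

Here all of that is replaced by one observation: **the ring $k[u,w,t]$ contains the whole ideal $u\,k[x,y]$.** The ring is therefore determined by its image in $k[x,y]/(u)\cong k'\times k'$, and this image is generated by one element. The computation gives at once the affine singularities, their branches, their $\delta$-invariants, and smoothness at every other affine point. The short valuation argument at infinity is essentially that of [HSM].

Section 2 is the complete proof of Theorem 1. The later sections are not needed for it:

- Sections 3 and 4 reprove the other theorems of [HSM], without the Rosa–Stöhr structure theorems [RS] used there.
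- Section 5 proves two new facts. For $g\ge4$ one has $S(Q_\infty)=\Gamma$ and $\delta_\infty=\lfloor 2(g-1)^2/3\rfloor-2$. Also, case (d) can occur with $\widetilde C$ maximal, which was left open in [HSM, Remark 3.13].

No result of [HSM] is used in any proof.

## 2. Proof of Theorem 1

Since $\widetilde C$ is smooth and complete, $\Phi$ extends to a morphism with closed image. It is birational onto this image because $x=w/u$ and $y=t+\lambda(x)$. As $\widetilde C$ is geometrically irreducible, this gives (b).

**The point at infinity.** The functions $u,w,t,1$ have pole orders $4,6,2g+1,0$ at $P_\infty$. Dividing by $w$ if $g\le2$, and by $t$ if $g\ge3$, gives (a). Every other point of $\widetilde C$ maps into the chart where the last coordinate is nonzero, so $P_\infty$ is the only branch of $Q_\infty$.

The three affine coordinates centred at $Q_\infty$ generate the maximal ideal of $\mathcal O_{Q_\infty}$. Their orders at $P_\infty$ are
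$$2,3,6\quad(g=1),\qquad 2,1,6\quad(g=2),\qquad 2g-3,\ 2g-5,\ 2g+1\quad(g\ge3).$$
So $S(Q_\infty)$ contains these three numbers, and no positive integer below the least of them.

Finally, $\delta_\infty=\#(\mathbb N\setminus S(Q_\infty))$. Indeed, $\mathcal O_{Q_\infty}$ contains its conductor, a power $\mathfrak m^c$ of the maximal ideal of $\mathcal O_{P_\infty}$. By row reduction, the dimension of a subspace of $\mathcal O_{P_\infty}/\mathfrak m^c\cong k[\tau]/(\tau^c)$ is the number of distinct orders of its nonzero elements. All of (e) follows.

**The affine ring.** Let $A=k[x,y]=k[x]\oplus k[x]t$ be the coordinate ring of $\widetilde C\setminus\{P_\infty\}$. The coordinate ring of $C\setminus\{Q_\infty\}$ is $B=k[u,w,t]$. Put $E=\{P\}$ if $\beta\notin k$, and $E=\{P,P^-\}$ if $\beta\in k$. We claim that
$$B=\{a\in A:\ a(R)\in k\text{ for all }R\in E\}.\tag{1}$$

As $u$ is quadratic in $x$, the space $uk[x]$ is spanned by the elements $u^i$ and $xu^i=wu^{i-1}$ with $i\ge1$. These lie in $B$, so
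$$uA=uk[x]+uk[x]\,t\subset B.$$
Since $\beta\neq-\beta$, evaluation at $(\alpha,\beta)$ and $(\alpha,-\beta)$ identifies $A/uA=k'[y]/(y^2-\beta^2)$ with $k'\times k'$. It sends $u$ and $w$ to $0$, and $t$ to $(0,-2\beta)$. The minimal polynomials of $0$ and $-2\beta$ are coprime, so
$$B/uA=\{(p(0),p(-2\beta)):p\in k[T]\}=k\times k(\beta).$$
This is (1).

**The affine singularities.** By (1), each $R\in E$ maps to a rational point $Q_R$. No other affine point $R'$ maps to $Q_R$: the Chinese remainder theorem gives $a\in A$ equal to $1$ at $R$ and to $0$ on $(E\cup\{R'\})\setminus\{R\}$, and this $a$ lies in $B$. Also by (1), there is an isomorphism of $B$-modules
$$A/B\cong\bigoplus_{R\in E}k(R)/k,$$
where $k(R)$ is the residue field of $R$. The summand indexed by $R$ is one-dimensional and supported at $Q_R$. Localizing gives $\delta=1$ at each $Q_R$ and $\delta=0$ at every other affine point. Thus the affine singularities are exactly the points $Q_R$, and they are non-split. Their coordinates are the values of $u,w,t$ found above.

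**Counting.** Summing the $\delta$-invariants gives $\pi=g+\#E+\delta_\infty$. The map $\Phi$ is bijective on points and preserves their degrees, except that the points of $E$ become rational. Hence $\#C(k)=\#\widetilde C(k)+\#E$, which completes (c) and (d). Consequently
$$q+1+g\lfloor2\sqrt q\rfloor+\pi-g-\#C(k)=\bigl(q+1+g\lfloor2\sqrt q\rfloor-\#\widetilde C(k)\bigr)+\delta_\infty .$$
The term in parentheses is nonnegative by Serre's bound, and it vanishes exactly when $\widetilde C$ is maximal. Together with (e), this proves (f). ∎

## 3. The two companion models

For $g=1$ and $g\ge4$, maximal curves are obtained in [HSM] from two other maps.

**Theorem 2** ([HSM, Theorems 3.4 and 3.5(a)–(c)], where (ii) is stated for $g\ge4$).

**(i)** Let $g=1$ and $z=xt+\ell_1u$. The map $(u:z:t:1)$ is the normalization of its image $C_{\rm e}$, and it sends $P_\infty$ to $(0:1:0:0)$. The only singularity of $C_{\rm e}$ is $(0:0:0:1)$. It is non-split, with branch $P$.

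**(ii)** Let $g\ge3$ and $Y=t/u$. The map $\Psi=(1:x:\dots:x^{g-1}:Y)$ is the normalization of its image $C'\subset\mathbb P^g$. This is a canonical Gorenstein curve on the cone over the rational normal curve of degree $g-1$. Its only singularity is the vertex $Q'=(0:\dots:0:1)$, which is non-split with branch $P^-$.

Both curves have arithmetic genus $g+1$ and $\#\widetilde C(k)+1$ rational points. In particular, they are maximal whenever $\widetilde C$ is.

*Proof.* In both cases $x$ and $y$ are rational functions of the coordinates, so the map is the normalization of its image. The last assertions follow from the description of the singularities, as in Section 2.

(i) The functions $u,z,t$ have pole orders $4,5,3$ at $P_\infty$. So $P_\infty$ is the only branch of $(0:1:0:0)$, and this point is nonsingular because $u/z$ has order one.

The pole orders of nonzero elements of $A$ are $0,2,3,4,\dots$. Monomials in $u,z,t$ realize all of them except $2$. Subtracting leading terms gives $A=k[u,z,t]+kx$. On the other hand, $u,z,t$ vanish at $P$, so $k[u,z,t]$ lies in the codimension-one subspace $\{a\in A:a(P)\in k\}$. The two are therefore equal. This is (1) with $E=\{P\}$, and the singularities are read off as before.

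(ii) The first $g$ coordinates show that $C'$ lies on the cone. Since $A/uA\cong k'\times k'$, the zeros of $u$ are $P$ and $P^-$, and both are simple. Hence $Y$ has a simple pole at $P^-$, a pole of order $2g-3$ at $P_\infty$, and no other pole. So $P^-$ is the only branch of $Q'$, and $P_\infty$ is the only branch of $(0:\dots:0:1:0)$. The latter point is nonsingular because $Y/x^{g-1}$ has order one.

Any other point $R$ maps into the affine chart with ring $k[x,Y]$. This ring contains $A$, since $y=uY+\lambda$. The local ring at $\Psi(R)$ therefore contains the localization $\mathcal O_R$ of $A$, and so equals it.

Let $(\mathcal O,\mathfrak n)$ be the local ring of $Q'$, and let $(\widetilde{\mathcal O},\mathfrak m)$ be that of $P^-$. The elements $1/Y$ and $x/Y$ lie in $\mathfrak n$. They span $\mathfrak m/\mathfrak m^2$ over $k$, because $1/Y$ is a uniformizer and $1,\alpha$ span $k'$. Thus
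$$\mathfrak m=\mathfrak n+\mathfrak m^2=\mathfrak n+\mathfrak n\mathfrak m .$$
Nakayama's lemma for the finite $\mathcal O$-module $\mathfrak m$ gives $\mathfrak m=\mathfrak n$. So $\mathcal O=k+\mathfrak m$, and $Q'$ is non-split.

Geometrically $Q'$ is a node. We use the standard description of the dualizing sheaf of a nodal curve [Se, Chapter IV]. It is invertible, and its sections are the differentials that are regular except for at most simple poles, with opposite residues, at the two geometric points over each node. For global sections on a curve with one node, the residue theorem makes the residue condition automatic.

Since $\operatorname{div}(dx/y)=(2g-2)P_\infty$, the $g+1$ independent forms $x^i\,dx/y$ $(0\le i<g)$ and $Y\,dx/y$ are global sections. They form a basis, as $\pi=g+1$. They are proportional to the coordinates of $\Psi$, so $C'$ is canonically embedded. ∎

## 4. Gonality

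The *gonality* of a curve $X$ over $k$ is the least degree of a torsion-free sheaf of rank one with two independent sections. We may pass to the subsheaf that the sections generate and divide by one of them. This gives
$$\operatorname{gon}X=\min_{s\in k(X)\setminus k}d(s),\qquad d(s)=\sum_Q\dim(\mathcal O_Q+s\mathcal O_Q)/\mathcal O_Q .$$

**Theorem 3** ([HSM, Theorems 3.5(d), 4.8 and 4.11]).

**(i)** $\operatorname{gon}C_{\rm e}=2$ and $\operatorname{gon}C'=3$. The rulings of the cone cut on $C'$ a pencil of degree three, so $C'$ has Maroni invariant zero in the terminology of [RS]. The only base point of this pencil is $Q'$, and it is non-removable.

**(ii)** $\operatorname{gon}C=3$ if $g=1$, or if $g\in\{2,3\}$ and $\beta\notin k$. If $g=3$ and $\beta\in k$, then $\operatorname{gon}C=4$.

**(iii)** Let $g=2$ and $\beta\in k$, and let $\kappa$ be a canonical divisor of $\widetilde C$. Then $\operatorname{gon}C=3$ if there is a divisor $D\sim P+R_1\sim P^-+R_2$, with $R_1,R_2$ rational, such that $D\not\sim\kappa+R$ for every rational point $R$. Otherwise $\operatorname{gon}C=4$. Both values occur.

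*Proof.* We first derive the degree formula of [HSM, Proposition 4.3]. On our curves each point $Q$ has a single branch $R$. Write $\mathcal O=\mathcal O_Q$. Put $s'=s$ if $s$ is regular at $R$, and $s'=1/s$ otherwise, and let $\varepsilon_Q(s)=\dim(\mathcal O+s'\mathcal O)/\mathcal O$.

If $R$ is a pole of $s$, then inside $s\widetilde{\mathcal O}$ the subspace $\mathcal O$ has codimension $\dim(s\widetilde{\mathcal O}/\widetilde{\mathcal O})+\delta_Q$, while $\mathcal O+s\mathcal O$ has codimension $\delta_Q-\varepsilon_Q(s)$. Subtracting, and summing over all points, we get
$$d(s)=\deg s+\sum_Q\varepsilon_Q(s).$$
At a non-split singularity $\mathcal O=k+\mathfrak m$, and at an ordinary cusp $\mathcal O=k+\mathfrak m^2$. In each case the inclusion $\subset$ is clear, and both sides have codimension one in $\widetilde{\mathcal O}$. Therefore:

- at a non-split singularity, $\varepsilon_Q(s)$ is $0$ if $s(R)\in\mathbb P^1(k)$, and $1$ otherwise;
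- at an ordinary cusp, $\varepsilon_Q(s)$ is $0$ if $s$ is ramified at $R$, and $1$ otherwise.

Always $\deg s\ge2$, since $g\ge1$. Note also that a Möbius transform of $x$ over $k$ takes values outside $\mathbb P^1(k)$ at both $P$ and $P^-$.

*Genus one.* Riemann–Roch gives a function with polar divisor $P$, and it has $d=2$ on $C_{\rm e}$. On $C$ we have $d(t)=3$. If $d(s)=2$ on $C$, then $s$ has degree two and is ramified at $P_\infty$. A Möbius transform of $s$ then lies in $L(2P_\infty)=k+kx$. Hence $s(P)\notin\mathbb P^1(k)$ and $d(s)\ge3$, a contradiction.

*Genus at least two.* The remaining curves have $r\in\{1,2\}$ singularities, all non-split. Riemann's inequality [St, Corollary 3.11.4] says that $g\le(\deg x-1)(\deg s-1)$ if $x$ and $s$ generate the function field. So $\deg s\ge g+1$ for $s\notin k(x)$, while functions in $k(x)$ have even degree.

In particular, the functions of degree two are the Möbius transforms of $x$, and they have $d=2+r$. If $r=1$, the gonality is therefore $3$. If $r=2$, it is $3$ when

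$$\text{some }s\text{ of degree three has }s(P),\,s(P^-)\in\mathbb P^1(k),\tag{2}$$

and $4$ otherwise. For $g=3$ there is no function of degree three.

On $C'$ the rulings $x=\text{const}$ cut the pencil spanned by $1$ and $x$, and $d(x)=3$. The sheaf $\mathcal O+x\mathcal O$ is invertible away from $Q'$. Its stalk at $Q'$ is $k+kx+\mathfrak m=\widetilde{\mathcal O}$, which is not principal over $\mathcal O$. This says that $Q'$ is the unique base point and is non-removable. We have proved (i) and (ii).

For $g=2$, every complete system $|D|$ of degree three is a pencil, by Riemann–Roch. It has a base point exactly when its moving part has degree two, that is, when $D\sim\kappa+R$ with $R$ rational. Otherwise its members are the fibres over $\mathbb P^1(k)$ of a function of degree three. So (2) is the criterion in (iii).

The two examples of [HSM] over $\mathbb F_3$, both with $\beta=1$, realize the two values.

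- For $f=x^5-x+1$ and $\alpha^2=-1$, the function $(y+1)/(x^2-1)$ has polar divisor $P_\infty+(1,1)+(-1,1)$. Its values at $P,P^-$ are $-1,0$, so (2) holds.
- For $f=x^5-x^3-1$ and $\alpha^2=\alpha+1$, the only rational point is $P_\infty$. But (2) would give two disjoint fibres $P+R_1$ and $P^-+R_2$, hence two rational points. ∎

## 5. Two additions

### The exact singularity degree at infinity

The upper bound in Theorem 1(e) is always attained. The new point is the equality $S(Q_\infty)=\Gamma$. Gap counts for semigroups of this kind are well studied (see, for example, [LXYY]), and we include this one for completeness.

**Theorem 4.** For $g\ge4$ we have $S(Q_\infty)=\langle2g-5,2g-3,2g+1\rangle$ and
$$\delta_\infty=\left\lfloor\tfrac23(g-1)^2\right\rfloor-2 .$$

*Proof.* Put $m=2g-5$, so that $\Gamma=\langle m,m+2,m+6\rangle$. The sums of exactly $n$ generators are the numbers $mn+2e$ with
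$$0\le e\le3n,\qquad e\ne3n-1.\tag{3}$$
If $e\ge m$, replacing $(n,e)$ by $(n+2,e-m)$ preserves (3). As $m$ is odd, every natural number is uniquely $mn+2e$ with $0\le e<m$ and $n\ge-1$. It lies in $\Gamma$ if and only if this pair satisfies (3). In particular $\Gamma$ contains every integer at least $c=(\lceil m/3\rceil+2)m$, since such an integer has $n>\lceil m/3\rceil$.

The ring $\mathcal O_{Q_\infty}$ is a localization of $k[u/t,w/t,1/t]$ at elements of order zero, so the two rings have the same values. The latter ring is spanned by the monomials $u^iw^j/t^n$ with $i+j\le n$. The identity $u^3=w^2-\sigma uw+\eta u^2$ lets us assume $i\le2$.

Such a monomial has order $(m+6)n-4i-6j$. This number lies in $\Gamma\cap[mn,(m+6)n]$ and has the parity of $n$. For fixed $n$ these orders are distinct, because $i\le2$. If two different monomials have the same order $\nu$, their exponents of $t$ are therefore $n$ and $n'\ge n+2$. Then
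$$(m+6)n\ge\nu\ge m(n+2),$$
which forces $n\ge m/3$ and $\nu\ge c$.

So no cancellation occurs below order $c$. Every value is either the order of a monomial or at least $c$, and in both cases it lies in $\Gamma$. Hence $S(Q_\infty)=\Gamma$.

By (3), there are $(m-1)/2$ gaps with $n=-1$, and $m-1$ gaps with $n=0$. For $n\ge1$ there are $m-3n$ gaps if $3n<m$, one if $3n=m$, and none if $3n>m$. The total is
$$\frac{(m+3)^2-12}{6}\ \text{ if }3\mid m,\qquad \frac{(m+3)^2-16}{6}\ \text{ otherwise.}$$
Since $m+3=2(g-1)$, this is the stated formula. ∎

### Case (d) with a maximal normalization

**Proposition 5.** Case (d) of Theorem 1 occurs for the maximal curve $y^2=x^5+x$ over $\mathbb F_{49}$. The resulting curve $C$ is maximal, with two non-split singularities and $80$ rational points.

*Proof.* Write $k=\mathbb F_7(i)$ with $i^2=-1$, and let $\chi$ be the quadratic character of $k$. The value of $\chi$ on an element is the Legendre symbol modulo $7$ of its norm.

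The map $x\mapsto c=x^4$ is four-to-one from $k^\times$ onto $\mathbb F_7^\times\cup i\mathbb F_7^\times$, and $\chi(x)=c^6$. Therefore
$$\sum_{x\in k}\chi(x^5+x)=4\sum_{e\in\mathbb F_7^\times}\bigl(\chi(1+e)-\chi(1+ei)\bigr)=4(5+2)=28 .$$
So $\#\widetilde C(k)=78=49+1+2\cdot14$, and $\widetilde C$ is maximal.

Choose $a\in k$ with $a^4=i$. Then $\chi(a)=i^6=-1$. The elements $\pm1+3i$ have norm $3$, so they are also non-squares. Take $b\in k'\setminus k$ with $b^2=1+3i$, and put $\alpha=a(1+b)\notin k$. Expanding gives $(1+b)^5=-1+4i+ib$, so
$$\alpha^5+\alpha=a^5\bigl((1+b)^5-i(1+b)\bigr)=a^5(-1+3i).$$
This is a product of two non-squares of $k$, so it equals $\beta^2$ for some $\beta\in k^\times$. Now apply Theorem 1(d) and (f). ∎
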